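\documentclass{llncs}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\mst}{\operatorname{mst}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\spc}{\operatorname{spc}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}

\title{Vehicle Routing on Graphs with Small Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We consider the Capacitated Vehicle Routing problem (CVRP) with unit demands on graphs of bounded highway dimension and bounded doubling dimension. This model of road networks contains all graphs of bounded highway dimension in the sense of Abraham et al.\ [JACM 2016]. Polynomial-time approximation schemes were known here for constant vehicle capacity. For general capacity the best scheme took quasi-polynomial time [Jayaprakash and Salavatipour, TALG 2023]. We give a randomized polynomial-time approximation scheme for every capacity, without capacity violation. It rests on a convexity theorem: in these graphs, the average of two heavily used routings of a region can be realized, almost without loss, by a single integral routing.
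\end{abstract}

\section{Introduction}

The \textsc{Capacitated Vehicle Routing} problem (CVRP) of Dantzig and Ramser~\cite{DR} is the basic model for deliveries on a road network. Its input is an undirected graph with positive edge lengths, a \emph{depot}~$o$, a set of $n$ \emph{customers} located at vertices, and a \emph{capacity}~$k$. A solution is a set of closed walks through~$o$, called \emph{tours}, with an assignment of each customer to a tour that visits it. No tour may receive more than $k$ customers, and the total length is to be minimized. The case $k=n$ contains the \textsc{Travelling Salesperson} problem (TSP).

Like TSP, the problem is $\mathsf{APX}$-hard in general, so one looks for a \emph{polynomial-time approximation scheme (PTAS)} on restricted inputs. For a general capacity this has been much harder than for TSP. PTASs were found only recently for trees~\cite{MZ} and for Euclidean instances~\cite{FGMRS}.

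Road networks are neither trees nor Euclidean. Abraham et al.~\cite{AFGW} modelled them by the observation that long shortest paths pass through few important vertices. We use the version of their parameter studied by Disser et al.~\cite{DFKK}. Here $B(v,r)$ is the ball of radius $r$ around~$v$.

\begin{definition}\label{def:hd}
A graph has \emph{highway dimension} at most $h$ if for every $r>0$ there is a set $\spc(r)$ of \emph{hubs} that meets every shortest path with length in $(r,2r]$ and has at most $h$ vertices in every ball of radius~$2r$. It has \emph{doubling dimension} at most $D$ if every ball is covered by $2^D$ balls of half its radius.
\end{definition}

The central question of~\cite{FFKP,DFKK} is whether small highway dimension yields PTASs for the problems of logistics. Disser et al.\ answered it for TSP and \textsc{Steiner Tree} when $h=1$. Feldmann and Filtser~\cite{FF} answered it for TSP under a different definition, which includes all doubling metrics. For CVRP, PTASs are known when $k$ is constant~\cite{BKS,CFKL}. For general~$k$, the best result we know of is the quasi-polynomial scheme of Jayaprakash and Salavatipour~\cite{JS}, even if both dimensions are bounded.

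\subsection{Our results}

\begin{theorem}\label{thm:main}
For all fixed $h$, $D$ and $\eps>0$ there is a randomized polynomial-time algorithm that, given a CVRP instance of any capacity on a graph of highway dimension at most $h$ and doubling dimension at most~$D$, computes a feasible solution of expected cost at most $(1+\eps)\OPT$.
\end{theorem}

The definition of highway dimension in~\cite{ADFGW} bounds both parameters of Definition~\ref{def:hd}. So CVRP has a PTAS whenever that one parameter is bounded. The algorithm never computes any hubs. Two limitations should be stated. The theorem does not cover graphs of unbounded doubling dimension, such as hub-and-spoke networks. Also, one constant comes from a compactness argument, so we have no explicit bound on the exponent of the running time.

The reason behind Theorem~\ref{thm:main} is structural. Let $Y$ be a set of customers and $P$ a set of vertices, called \emph{portals}. A \emph{routing} consists of walks with both ends in~$P$, each having one of $K$ colours. It also assigns to every customer the colour of some walk visiting it. Its \emph{boundary} records, for each colour and portal, the number of walks ending there minus the number starting there.

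\begin{theorem}\label{thm:half}
For all $h,D,K,q$ and $\eta>0$ there is an $M$ with the following property in the graphs of Theorem~\ref{thm:main}. Let $|P|\le q$, let $Y\cup P$ have diameter at most~$s$, and let $f,f'$ be routings of combined length $m\ge Ms$. Then there is a random routing $f''$ such that
\begin{enumerate}
\item[(a)] its expected length is at most $(\frac12+\eta)m$,
\item[(b)] its boundary is a coordinatewise rounding of the average of the boundaries of $f$ and $f'$, and
\item[(c)] each customer takes its colour from $f$ or from $f'$, with probability $\frac12$ each.
\end{enumerate}
\end{theorem}

\subsection{Techniques}

An exchange argument replaces the capacity constraints by constraints on the total loads of constantly many colours. What remains is to cover the customers by integral multicommodity flows of large value. A dynamic program over a hierarchical decomposition would have to remember the flow at polylogarithmically many portals. We instead use a single level of regions with constantly many portals each, and coordinate the regions by a linear program. Theorem~\ref{thm:half} rounds the dense regions. The sparse ones are rounded independently, and their errors cancel along a cheap backbone.

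For Theorem~\ref{thm:half} we follow $f$ in some places and $f'$ in others, so that flow conservation is cheap to repair. We study a worst sequence of counterexamples. Such a sequence looks the same in all of its parts, and it admits no perturbation that nearly conserves flow. The hubs then force all colours to move in one common direction, which fails in the Euclidean plane. For a single direction we construct a perturbation from a Markov chain that follows the traffic. This gives a contradiction.

\subsection{Related work}

Approximation schemes for Euclidean CVRP began with Haimovich and Rinnooy Kan~\cite{HR} for small capacities. Adamaszek et al.~\cite{ACL} extended the range of capacities. We use their idea of separating customers by distance from the depot, as do Mathieu and Zhou~\cite{MZ}. Das and Mathieu~\cite{DM} gave a quasi-polynomial scheme in the plane. Sitters~\cite{Sit} improved the running time to $n^{O(\log\log n)}$, and a Euclidean PTAS was announced by Friggstad et al.~\cite{FGMRS}. Reducing CVRP to an uncapacitated problem with many paths is the idea of Sitters, and Section~\ref{sec:colours} is a variant of it.

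Lemma~\ref{lem:contract} follows the removal of dense balls by Bartal, Gottlieb and Krauthgamer~\cite{BGK,BG}. Our backbone is in the spirit of prize-collecting clustering~\cite{BHM}. Mixing two states in thin layers is the classical idea of lamination~\cite{Mul}. Counting the independent directions of a family of curves comes from analysis on metric spaces~\cite{Bate,Sch}. We use no theorem from these two areas.

\section{Tools}\label{sec:tools}

Throughout, $(X,d)$ is a finite subspace of the shortest-path metric of a graph as in Theorem~\ref{thm:main}. A walk is a sequence of points. The letters $C$ and $c$ denote positive constants that may change from line to line. They depend on $h$, $D$ and any parameters shown in brackets. A \emph{$\rho$-net} is a maximal set of points with pairwise distances at least~$\rho$, and $\mst(\Gamma)$ is the length of a minimum spanning tree of~$\Gamma$.

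An \emph{arc} $a=(p,p')$ has length $d(p,p')$ and boundary $\partial a=1_{p'}-1_p$. For $b\in\R^X$ with sum zero, $\|b\|$ is the least cost of a flow with boundary~$b$. It equals the maximum of $\langle u,b\rangle$ over $1$-Lipschitz~$u$, and an optimal flow can be taken integral if $b$ is. We use three known facts about doubling metrics. The objects in them can be computed in polynomial time.
\begin{itemize}
\item[(F1)] For every $\sigma>0$ there is a random partition into sets of diameter at most $\sigma$ that splits any ball of radius $\rho$ with probability at most $C\rho/\sigma$~\cite{GKL}.
\item[(F2)] Any $j$ points of diameter $r$ have a spanning tree of length at most $Crj^{1-c}$~\cite{Tal}.
\item[(F3)] Every point set $\Gamma$ has a $(1+\eps)$-spanner of total length at most $C(\eps)\mst(\Gamma)$~\cite{Got,BLW}.
\end{itemize}
The hubs are used only through the next lemma.

\begin{lemma}\label{lem:hub}
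The pairs $(p,q)$ of points in a ball of radius $R$ with $d(p,q)>r$ can be divided into $C(R/r)$ classes such that any two pairs of one class satisfy $d(p,q')+d(p',q)\le d(p,q)+d(p',q')$.
\end{lemma}
\begin{proof}
For each scale $\rho=2^ir\le2R$, assign every pair at distance in $(\rho,2\rho]$ to a hub of $\spc(\rho)$ on a shortest path between its points. These hubs lie in a ball of radius~$3R$, so there are $C(R/r)$ of them. For two pairs with a common hub, the right-hand side is the sum of the four distances to that hub.\qed
\end{proof}

Fix $\emptyset\ne\Gamma\subseteq X$. An \emph{item} has a location~$z$, a size $s\ge0$, and a \emph{height} $y=d(z,\Gamma)+s$, which we assume to be positive.

\begin{lemma}\label{lem:blocks}
For $\theta\in(0,\frac12]$, a set of items can be partitioned at random, in polynomial time, into \emph{blocks}. Each block has a scale $r$ and a set of portals in $\Gamma$, and the following hold.
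\begin{enumerate}
\item[(a)] Two items are separated with probability at most $\theta\,(d(z,z')+|s-s'|)/\min(y,y')$.
\item[(b)] The heights in a block lie in $[r,C(\theta)r]$. Its locations and portals together have diameter at most $C(\theta)r$. Its portals have pairwise distances at least $\theta r$, so there are at most $C(\theta)$ of them.
\item[(c)] Every point of $\Gamma$ within $2y$ of an item is within $\theta r$ of a portal of its block. If the item has size zero, then every $g\in\Gamma$ has a portal $g'$ with $d(z,g')+d(g',g)\le(1+2\theta)d(z,g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut the range of $\ln y$ into randomly shifted intervals of length $2/\theta$. To the items with heights in $[r,e^{2/\theta}r)$ apply (F1) with $\sigma=Ce^{2/\theta}r/\theta$. This gives (a). Let $C'r$ bound the heights and the diameter of a block. As portals take a $\theta r$-net of the points of $\Gamma$ within $4C'r/\theta$ of one of its locations. For the last claim, take $g'$ nearest to $g$ if $g$ lies in this ball, and nearest to $z$ otherwise.\qed
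\end{proof}

Take the points outside $\Gamma$ as items of size zero. A walk with both ends in $\Gamma$ can then be \emph{cut} as follows. Reroute every edge $uv$ between two different blocks through the point of $\Gamma$ nearest to $\{u,v\}$. By (a), this adds at most $2\theta d(u,v)$ in expectation. Next reroute every edge between $\Gamma$ and a block through the portal given by~(c). The result consists of \emph{pieces}, which join two portals of a block through points of that block, and \emph{links}, which are arcs within~$\Gamma$. Its expected length is at most $1+O(\theta)$ times the original one.

\begin{lemma}\label{lem:cancel}
Let $b_i$ be independent random vectors with sum zero and mean zero. Suppose that $\|b_i\|_1\le F_i$ and that $b_i$ is supported on a fixed subset of $\Gamma$ of diameter at most~$r_i$. Then
$\E\|\sum_ib_i\|\le C\big(\mst(\Gamma)\sum_iF_i^2r_i\big)^{1/2}$.
\end{lemma}
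\begin{proof}
Take a $2$-spanner of $\Gamma$ from (F3), with edge lengths $\ell_e$. Route $b_i$ along fixed spanner paths to one fixed point of its subset. The resulting flow $f_i$ has mean zero and $\sum_e\ell_ef_{i,e}^2\le2F_i^2r_i$. The expected cost of $\sum_if_i$ is at most $\sum_e\ell_e(\sum_i\E f_{i,e}^2)^{1/2}$. Now apply Cauchy--Schwarz.\qed
\end{proof}

\begin{lemma}\label{lem:sample}
For every $\eta\in(0,1)$ there is an $A$ with the following property. Given a family of walks, sample each independently with probability~$\eta$, and let $\Gamma$ be the union of their points with a fixed set $\Gamma_0\neq\emptyset$. Call $x\notin\Gamma$ \emph{bad} if more than $A$ walks meet
\[R(x)=\{p:\ d(p,x)\le d(x,\Gamma)/\eta,\ \ d(p,\Gamma)\ge\eta\, d(x,\Gamma)\}.\]
Then each point is bad with probability at most $\eta$.
\end{lemma}
\begin{proof}
Expose the walks in order of distance from $x$ until $y=d(x,\Gamma)$ is determined. More than $A'$ are exposed with probability at most $(1-\eta)^{A'}$. Cover $B(x,y/\eta)$ by $C(\eta)$ sets of diameter less than~$\eta y$. A set met by more than $A'$ unexposed walks contains a point of~$\Gamma$, except with probability $(1-\eta)^{A'}$, and then it avoids $R(x)$. Take $A'$ large and $A=(C(\eta)+1)A'$.\qed
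\end{proof}

\section{Structure of traffic in graphs with small highway dimension}\label{sec:structure}

We derive Theorem~\ref{thm:half} from a statement about balancing vectors.

\begin{definition}
A \emph{$\Lambda$-system} is a finite multiset of arcs of positive length, each with one of $K$ colours, partitioned in two ways.
\begin{itemize}
\item It is partitioned into \emph{trails}, which are open or closed directed walks of one colour.
\item It is partitioned into \emph{molecules}. A molecule $Y$ has at most $\Lambda$ arcs. Its \emph{size}~$s_Y$, the diameter of its vertex set, is at most $\Lambda$ times the length of each of its arcs.
\end{itemize}
The system is \emph{monotone} if $K=1$ and some $1$-Lipschitz function $\tau$, called \emph{time}, increases along every arc by at least half its length.
\end{definition}

We fix a vertex $z_Y$ of each molecule as its location. We write $\mu(\cS)$ for the total length of a set $\cS$ of molecules, and $W$ for that of the whole system. For a function $\xi$ on the molecules, $\mu(\xi)=\sum_Y\xi(Y)\mu(Y)$. Consecutive arcs of a trail meet in a \emph{junction}, and the first and last point of an open trail are \emph{ends}. If $Y,Y'$ denote the molecules on the two sides of a junction, then
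\begin{equation}\label{eq:junctions}
\textstyle\sum_{\text{junctions}}(s_Y+s_{Y'})\le2\Lambda W.
\end{equation}
A set of molecules is again a system, whose trails are the maximal runs of its arcs. The \emph{price} of a system is
\[\textstyle\pi=\min_{\Gamma\neq\emptyset}\big(\mst(\Gamma)+\sum_{\text{ends }p}d(p,\Gamma)\big).\]
For $\alpha\in\R^K$ put $\partial_\alpha\xi=\sum_Y\xi(Y)\sum_{a\in Y}\alpha_{\mathrm{colour}(a)}\partial a$, and write $\partial_c$ when $\alpha$ is the unit vector~$e_c$. For $\lambda\in[-1,1]$ let
\[\textstyle\disc_\lambda=\min_{\chi}\sum_c\|\partial_c(\chi-\lambda)\|,\]
where $\chi$ ranges over all assignments of signs $\pm1$ to the molecules.

\begin{theorem}\label{thm:balance}
For all $\Lambda,K$ and $\eta>0$ there is a $C$ such that every $\Lambda$-system has $\disc_\lambda\le\eta W+C\pi$ for all $\lambda\in[-1,1]$.
\end{theorem}

\begin{proposition}\label{prop:mono}
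The same holds for monotone $\Lambda$-systems in arbitrary metrics of bounded doubling dimension.
\end{proposition}

\subsection{Extremal sequences}

Both statements are proved by contradiction, with a common setup. Fix $\Lambda$, $K$ and one of the two classes of systems, and suppose that the statement fails for it. In Sections 3.1--3.3 constants may also depend on $\Lambda$ and~$K$.

We consider sequences of systems in this class, in varying metrics. The symbols $o$, $O$ and $\Omega$ refer to the sequence, and we pass to subsequences without comment. A parameter tends to its limit \emph{slowly} if it does so slowly enough to preserve the estimates that hold for each of its fixed values.

A sequence is \emph{closed} if $\pi=o(W)$. Let $\beta(\lambda)$ be the largest limit of $\disc_\lambda/W$ along a closed sequence. This function is $1$-Lipschitz and vanishes at~$\pm1$. By assumption its maximum $\beta^*$ is positive. From now on, fix a $\lambda$ that maximizes $\beta(\lambda)+\beta^*\lambda^2/2$. Then $|\lambda|<1$, $\beta(\lambda)>0$, and
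\begin{equation}\label{eq:concave}
\tfrac12\big(\beta(\lambda+x)+\beta(\lambda-x)\big)\le\beta(\lambda)-\beta^*x^2/2\qquad\text{for }|x|\le1-|\lambda|.
\end{equation}

We use a list of \emph{statistics}. The first is $\disc_\lambda$, and for monotone systems it is the only one. For general systems it is followed by the numbers $\|\partial_\alpha1\|$ for $\alpha\in\mathbb{Q}^K$, and by the \emph{chord sum}, which is the sum over open trails of the distance between their two ends. Each statistic is $O(W)$, and it is at most the sum of its values on the parts of any partition of the molecules.

Divide the statistics by~$W$, and let $\mathcal L$ be the set of their limit vectors along closed sequences. By diagonalization $\mathcal L$ is compact in the product topology, so it has a lexicographically largest point~$\omega^*$. A closed sequence with limit $\omega^*$ is \emph{extremal}. A partition of the molecules is \emph{cheap} if, after discarding molecules of total length $o(W)$, the prices of its parts sum to $o(W)$.

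\begin{lemma}\label{lem:parts}
Consider a cheap partition of an extremal sequence.
\begin{enumerate}
\item[(a)] All but $o(W)$ of the length lies in parts whose normalized statistics tend to~$\omega^*$. Hence each statistic is additive over the parts up to $o(W)$. From any parts of total length $\Omega(W)$ one can select an extremal sequence.
\item[(b)] If $\xi$ has values in $[-1,1]$ and is constant on each part, then $\sum_c\|\partial_c\xi\|\ge c_0\,\mu(\xi^2)-o(W)$, where $c_0=\beta^*(1-|\lambda|)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pick a part with probability proportional to its length. The ratio of its price to its length tends to zero in probability. So its normalized statistics converge in distribution to a random point of~$\mathcal L$. By subadditivity, the mean of this point is at least $\omega^*$ in every coordinate. Induction over the coordinates shows that the point equals $\omega^*$ almost surely, which proves~(a).

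For (b), put $a=1-|\lambda|$. In each part choose optimal signs for the target $\lambda+a\xi$. This gives
\[\textstyle\beta(\lambda)W\le\mu\big(\beta(\lambda+a\xi)\big)+a\sum_c\|\partial_c\xi\|+o(W).\]
Average this with the same inequality for $-\xi$ and use~\eqref{eq:concave}.\qed
\end{proof}

\begin{lemma}\label{lem:light}
Take an extremal sequence and sets $\Gamma$ with $\mst(\Gamma)+\sum_{\text{ends }p}d(p,\Gamma)=o(W)$. Apply Lemma~\ref{lem:blocks} to the molecules, with $\theta\to0$. For a suitable outcome the following hold.
\begin{enumerate}
\item[(a)] The ends of all blocks can be moved to their portals at total cost $o(W)$.
\item[(b)] If $C(\theta)\,\varphi\mst(\Gamma)=o(W)$ for a suitable $C(\theta)$, then the blocks of length at most $\varphi r$ have total length $o(W)$.
\item[(c)] For fixed $\kappa>0$, the molecules with $s_Y\ge\kappa\,y(Y)$ have total length $o(W)$.
\end{enumerate}
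\end{lemma}
\begin{proof}
A junction $p$ has $d(p,\Gamma)\le\min(y,y')$. It is cut with probability at most $2\theta(s_Y+s_{Y'})/\min(y,y')$. By~\eqref{eq:junctions}, some outcome has $\sum d(p,\Gamma)=o(W)$, summed over the ends of all blocks. Moving an end $p$ of $Y$ to a portal costs at most $d(p,\Gamma)+\theta r$, and $r\le d(p,\Gamma)+2s_Y$. This proves~(a).

The blocks in (b) and the remaining molecules form a cheap partition into two parts. By Lemma~\ref{lem:parts}(a), it suffices to show that the first part has discrepancy $o(W)$. We may ignore blocks whose moving cost exceeds their length. In any other block, of length~$m$, the moved boundary of each colour has norm at most~$2m$, and so has $\ell_1$-norm at most $4m/(\theta r)$. Give the blocks independent signs with mean~$\lambda$. By Lemma~\ref{lem:cancel}, the expected discrepancy is at most $(C(\theta)\varphi\mst(\Gamma)W)^{1/2}+o(W)=o(W)$.

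Claim (c) does not involve the partition. So we may choose $\varphi\to\infty$ with $\varphi\mst(\Gamma)=o(W)$ and let $\theta\to0$ slowly. Ignore the blocks in~(b). The others have $\sum r\le W/\varphi$, so adding $\theta r$-nets of their vertices to $\Gamma$ keeps $\mst(\Gamma)=o(W)$. Every vertex of a molecule in (c) is now within $\theta s_Y/\kappa$ of~$\Gamma$. Thus these molecules and the rest form a cheap partition. Independent signs for the single molecules and Lemma~\ref{lem:cancel} again give discrepancy $o(W)$.\qed
\end{proof}

Let $\kappa\to0$ slowly, and then let $\theta\to0$ slowly. Discard the molecules in (c) and, for a suitable $\varphi\to\infty$, the blocks in~(b). A new end next to a molecule $Y$ from (c) is within $s_Y/\kappa$ of~$\Gamma$, so (a) remains true. In the remaining blocks $s_Y=o(r)$, and $C(\theta)\sum r=o(W)$ for any prescribed function $C(\theta)$. We call these blocks \emph{clean}. They form a cheap partition.

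\begin{lemma}\label{lem:normal}
There is an extremal sequence that is \emph{normalized}: its diameter is at most~$1$, $W\to\infty$, its molecules have size $o(1)$, and it has $O(W)$ ends.
\end{lemma}
\begin{proof}
Take clean blocks for a set $\Gamma$ attaining the price. Every end of a block is at distance at least $r/2$ from~$\Gamma$, so $\sum r\cdot\#\text{ends}=o(W)$. Split each block into $C(\theta)$ parts by (F1) with $\sigma=r/2$. By~\eqref{eq:junctions}, the parts satisfy $\sum r\cdot\#\text{ends}=O(W)$ for some outcome, and also $\sum r=o(W)$. Using $\theta r$-nets, we see that the partition is cheap. Select a typical part by Lemma~\ref{lem:parts}(a) and rescale it by~$1/r$.\qed
\end{proof}

In a normalized sequence, a partition into boundedly many parts that cuts $O(W)$ junctions is cheap: take for $\Gamma$ a net whose mesh tends to zero slowly. By~\eqref{eq:junctions}, this applies to partitions by random thresholds of Lipschitz functions of~$z_Y$.

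\subsection{Monotone systems}

In this subsection the class is that of monotone systems. Embed the metric isometrically in $\ell_\infty$, with $\tau$ as one coordinate, and draw the arcs as segments. Each trail becomes a $2$-Lipschitz curve $\gamma(t)$, defined on the time interval in which it is \emph{alive}. Let $F$ be the number of trails, and let $\nu_t$ give mass $1/F$ to the position of each living trail. We measure sets of pairs $(\gamma,t)$ by $dt/F$, which agrees with $\mu/F$ up to a factor of~$2$. Deleting arcs of total length $o(W)$ preserves extremality, provided that the sequence stays closed.

Consider an extremal sequence with $\tau\in[0,1]$, $W=\Theta(F)$ and molecules of size $o(1)$, whose diameter is bounded or grows slowly. Let $\sigma\to0$ slowly. Choose \emph{cells} of diameter at most $\sigma$ by (F1), and a randomly shifted grid of times $t_i$ with spacing $\sigma^{3/2}$. A living trail occupies the cell of the tail of its current arc. The other trails occupy two extra cells, ``unborn'' and ``dead''. With probability $1-o(1)$ the following two statements hold.
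\begin{itemize}
\item The partition of the molecules by the cell and time step of $z_Y$ is cheap.
\item For all pairs $(\gamma,t)$ outside a set of measure $o(1)$, if $t\in[t_i,t_{i+1})$, then the current molecule of $\gamma$ lies in step $i$ and in the cell that $\gamma$ occupies at time~$t_i$.
\end{itemize}
Fix such an outcome. Let $(U_i)$ be the Markov chain on cells in which $(U_i,U_{i+1})$ is distributed as the cells of a uniformly random trail at times $t_i$ and $t_{i+1}$.

\begin{lemma}\label{lem:seed}
Let $r$ and $w\le T$ be bounded away from $0$ and~$\infty$. Let $i_1<i_2<i_3$ index times that are at least $T$ apart. Let $A_1,A_3$ be sets of ordinary cells, divided into groups of diameter at most~$r$. Let $g$ map cells to $[-1,1]$, so that cells with values of opposite signs are at distance at least~$w$. Put
\[\Xi=1[U_{i_1}\in A_1]\;g(U_{i_2})\;1[U_{i_3}\in A_3].\]
Suppose that $\E[\Xi;U_{i_j}\in G]=0$ for $j=1,3$ and every group $G$ of~$A_j$. Then $wT(\E|\Xi|)^2\le C(c_0)\,r^2+o(1)$.
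\end{lemma}
\begin{proof}
For $i_1\le i\le i_3$ put $\xi_i=\E[\Xi\mid U_i]$, and for $i<i_3$ put $\zeta_i=\E[\Xi\mid U_i,U_{i+1}]$. Let $m_i$ be the signed measure $U\mapsto\E[\Xi;U_i=U]$, placed at one point of each cell.

Suppose that $i\ge i_2$. Let $a_i$ and $h_i$ be the conditional expectations, given~$U_i$, of the product of the first two factors of $\Xi$ and of the last factor. The Markov property gives
\[\xi_i=a_ih_i,\qquad\zeta_i=a_ih_{i+1},\qquad a_{i+1}=\E[a_i\mid U_{i+1}],\qquad h_i=\E[h_{i+1}\mid U_i].\]
So the sums $\sum_i\E(a_{i+1}-a_i)^2$ and $\sum_i\E(h_{i+1}-h_i)^2$ telescope to at most~$1$. The case $i\le i_2$ is symmetric. Since there are $O(\sigma^{-3/2})$ steps,
\begin{equation}\label{eq:dissipation}
\textstyle\sum_i\big(\E|\zeta_i-\xi_i|+\E|\zeta_i-\xi_{i+1}|\big)=O(\sigma^{-3/4}).
\end{equation}
Moreover, $m_{i+1}$ is the image of $m_i$ under a stochastic matrix when $i\ge i_2$, namely the chain conditioned on $U_{i_3}\in A_3$. The same holds backwards in time. So $\|m_i\|_1$ does not increase as $i$ moves away from~$i_2$.

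Send flow $\zeta_i/F$ along each trail during step~$i$, evaluating $\zeta_i$ at the cells of that trail. At an intermediate time~$t_i$, inflow and outflow agree in each cell. By~\eqref{eq:dissipation}, all these imbalances can be repaired inside the cells at total cost $O(\sigma^{1/4})=o(1)$. Hence the flow between times $t_i$ and $t_j$ has boundary $m_j-m_i$ up to $o(1)$ in norm. Writing $e=\E|\Xi|$, we get
\[\|m_j-m_i\|\le2e\,|t_j-t_i|+o(1).\]
Let $S_+$ and $S_-$ be the unions of the cells where $g$ is positive and negative. The function $u=(w/2-d(\cdot,S_+))_+-(w/2-d(\cdot,S_-))_+$ is $1$-Lipschitz, and $\langle u,m_{i_2}\rangle=ew/2$. It follows that $\|m_i\|_1\ge e/2-o(1)$ whenever $|t_i-t_{i_2}|\le w/8$.

Now give each molecule in a step $i\in[i_1,i_3)$ the value of $\xi_i$ on its cell, and give all others the value zero. Call this function~$\xi$. By~\eqref{eq:dissipation} and the choice of the cells, weighting the arcs by $\xi/F$ differs from the above flow by total length $o(1)$. Put $e_j=\|m_{i_j}\|_1$. The hypothesis on the groups gives
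\[\|\partial_1\xi\|/F\le r(e_1+e_3)+o(1).\]
On the other hand $\E\xi_i^2\ge\|m_i\|_1^2$, so
\[\textstyle\mu(\xi^2)/F\ge\sum_{j=1,3}\big(Te_j^2/2+we^2/64\big)-o(1).\]
Apply Lemma~\ref{lem:parts}(b) and use $re_j\le c_0Te_j^2/2+r^2/(2c_0T)$.\qed
\end{proof}

A sequence of \emph{thin strips} has $F\to\infty$ trails that are alive on $[0,1]$, extend only $o(1)$ beyond this interval, and stay within $o(1)$ of each other.

\begin{lemma}\label{lem:thin}
There is an extremal sequence of thin strips.
\end{lemma}
\begin{proof}
Start with a normalized extremal sequence. It has $W=\Theta(F)$. Write $\nu(\rho)$ for $\nu_t(B(\gamma(t),\rho))$. We first claim that for every $\delta>0$ and all small~$r$, with $w=r^{3/2}$, eventually all but a $\delta$-fraction of the pairs $(\gamma,t)$ satisfy
\begin{equation}\label{eq:growth}
\nu(w)\ge r^\delta\,\nu(r).
\end{equation}

Suppose that this fails for arbitrarily small~$r$. By doubling, the pairs with $\nu(r)<r^C$ have measure $O(r)$. So for some~$\varphi$, the pairs with $\nu(r)\ge\varphi$ and $\nu(w)\le r^{\delta/2}\varphi$ have measure at least $c(\delta)$, independently of~$r$. As the time grid is random, we may assume that a $c(\delta)$-fraction of the pairs $(\gamma,t_i)$ are of this kind. Mark their cells at these times.

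By Jensen's inequality, the chain is in marked cells at three independent random steps with probability at least $c(\delta)$. Hence this holds for some fixed steps $i_1<i_2<i_3$ whose times are at least $T=c(\delta)$ apart.

At step $i_1$, a maximal disjoint family of the witnessing balls of radius $r$ has at most $1/\varphi$ members. So the marked cells form at most $1/\varphi$ groups of diameter~$5r$. The same holds at step~$i_3$. At step~$i_2$, divide the marked cells into sets of diameter~$w/2$. Each has mass at most $r^{\delta/2}\varphi$. By doubling, some of these sets are at pairwise distance at least $w$ and retain a constant fraction of the probability of the triple event.

Let $g$ be constant on each of these sets and zero elsewhere. The hypothesis of Lemma~\ref{lem:seed} consists of at most $2/\varphi$ homogeneous linear equations. A vertex of their solution set in the cube has all but $2/\varphi$ values equal to~$\pm1$. Thus $\E|\Xi|\ge c(\delta)-2r^{\delta/2}$. Lemma~\ref{lem:seed} gives $c(\delta)r^{3/2}\le Cr^2$, which is false for small~$r$. This proves the claim.

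Next fix a small $\kappa>0$. Call a pair \emph{flat} at scale $\rho$ if $\nu(\kappa\rho)\ge(1-\kappa)\nu(\rho)$. For small~$\delta$, a pair satisfying~\eqref{eq:growth} is flat at all but a $\kappa/2$-fraction of the scales $r\kappa^j$ between $w$ and~$r$. Hence at some fixed scale $\rho\le\kappa^2$, all but a $\kappa$-fraction of the pairs are flat.

Cut time into slabs of length $L=\sqrt\kappa\rho$. For a trail $\gamma$ and a slab, let $\cB$ be the set of trails that come within $\rho/2$ of $\gamma$ during the slab. A given end lies in one slab. By doubling, the sum of $1/|\cB|$ over all $\gamma$ whose set $\cB$ contains the trail of this end is $O(1)$. So on average only an $O(L)$-fraction of $\cB$ has an end in the slab. We can therefore choose $\gamma$ and the slab such that:
\begin{itemize}
\item $\gamma$ is alive throughout, and is flat for all but an $O(\sqrt\kappa)$-fraction of the time;
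\item $|\cB|=\Omega(F)$, and all but an $O(\kappa)$-fraction of $\cB$ is alive throughout.
\end{itemize}
The trails of $\cB$ stay within $\rho$ of~$\gamma$. So at a flat time, all but an $O(\kappa)$-fraction of them are within $\kappa\rho=\sqrt\kappa L$ of~$\gamma$. As the curves are Lipschitz, all but an $O(\kappa^{1/4})$-fraction of them stay within $O(\kappa^{1/4})L$ of $\gamma$ during the whole slab.

Take the molecules in the slab that lie within a random distance in $[\rho/8,\rho/4]$ of the first position of $\gamma$ in it. They form a part of length $\Omega(W)$ in a cheap partition, and hence an extremal sequence. All their arcs belong to~$\cB$. Delete the exceptional trails and rescale by~$1/L$. This changes $\disc_\lambda/W$ by $O(\kappa^{1/4})$. Now let $\kappa\to0$ slowly.\qed
\end{proof}

\begin{lemma}\label{lem:return}
Let $f\colon[0,1]\to[0,\kappa]$ be $2$-Lipschitz and let $N\ge100$. Outside a set of measure $O(N^{-1/2}\log N+N\kappa)$, every $t$ with $f(t)>0$ has on each side a time $t'$ with $\sqrt Nf(t)\le|t'-t|\le2Nf(t)$ and $f(t')\le2f(t)$.
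\end{lemma}
\begin{proof}
Ignore the times within $2N\kappa$ of $0$ or~$1$. Call $t$ with $f(t)\in(2^{j-1},2^j]$ \emph{bad} if $f>2^j$ on $J_t=[t+\sqrt N2^j,t+N2^j]$. Then $J_t$ contains no bad time with the same~$j$. A greedy choice therefore covers these bad times by intervals of length $O(\sqrt N2^j)$, each followed by its own interval~$J_t$, with the $J_t$ disjoint. On $J_t$ we have $2^j<f\le3N2^j$. So each time lies in only $O(\log N)$ of the chosen intervals $J_t$, over all~$j$. This bounds the measure of the bad times, and the other side is symmetric.\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:mono}]
Take an extremal sequence of thin strips. Let $w_p(t)$ be the least radius of a ball in $\ell_\infty$ that contains a $p$-fraction of the trails at time~$t$. This function is $2$-Lipschitz and $o(1)$. Let $s(\gamma,t)$ be the size of the current molecule of~$\gamma$.

\emph{Step 1: for all but an $o(1)$-fraction of the triples $(\gamma,\gamma',t)$, we have $s(\gamma,t)+s(\gamma',t)=o(d(\gamma(t),\gamma'(t)))$.}

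The vertex set $\Gamma$ of any one trail $\gamma'$ satisfies the hypothesis of Lemma~\ref{lem:light}, and $\mst(\Gamma)=O(1)$. The current molecule of $\gamma$ has height at most $2s(\gamma,t)+d(\gamma(t),\gamma'(t))+s(\gamma',t)$. By Lemma~\ref{lem:light}(c), $s(\gamma,t)$ is $o(1)$ times this sum for almost all triples. Adding the same bound with $\gamma$ and $\gamma'$ exchanged proves the claim.

Note also that $d(\gamma(t),\gamma'(t'))\ge d(\gamma(t),\gamma'(t))/3$ for all~$t'$, because $\tau$ is $1$-Lipschitz. So for these triples the height is within a constant factor of $d(\gamma(t),\gamma'(t))$. Moreover, $w_{0.6}(t)>0$ outside a set of measure $o(1)$.

\emph{Step 2: there are constants $p\in[0.6,0.9]$, $\delta\in(0,0.1]$ and $A\ge1$ such that $0<w_{p+\delta}\le Aw_p$ on a set $\mathcal T$ of times of measure at least~$\delta$.}

Suppose not. Rank the trails at time $t$ by their distance from the centre $z$ of the ball defining $w_{0.6}(t)$, with ranks in $[0,1]$. For $p\ge0.6$, the distance at rank $p$ lies between $w_p$ and~$3w_p$. So there are $\delta\to0$ and $A\to\infty$ such that the following holds outside a set of times of measure $o(1)$. A trail of rank in $[0.7,0.8]$ is at least $A$ times as far from $z$ as the trails of rank at most~$0.6$, and at most $\delta F$ trails have a distance within a factor $A$ of its own.

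Choose a trail $\gamma'$ that has rank at most $0.6$ for half of the time and is typical for Step~1. Let $\Gamma$ be its vertex set. Let $\mathcal E$ consist of the pairs $(\gamma,t)$ at such times for which $\gamma$ has rank in $[0.7,0.8]$ and Step~1 applies. This set has measure $\Omega(1)$. On~$\mathcal E$, the height of the current molecule is within a constant factor of $d(\gamma(t),z)$.

Form blocks with $\theta\to0$ slowly. At any time, a block contains at most $\delta F$ trails with $(\gamma,t)\in\mathcal E$, and it lasts for time at most $C(\theta)r$. So $\mathcal E$ makes up an $o(1)$-fraction of every block of length at least $\sqrt\delta Fr$. The other blocks have total length $o(W)$ by Lemma~\ref{lem:light}(b). Hence $\mathcal E$ has measure $o(1)$, a contradiction.

\emph{Step 3: choosing a window.}

Put $w=w_p$, and let $z(t)$ be the centre of the ball defining it. Let $m(a,t)$ be the fraction of trails within $aw(t)$ of $z(t)$ at time~$t$. Then $m(3A,t)\ge p+\delta$ on~$\mathcal T$. The limits of $\int_{\mathcal T}m(a,t)\,dt$ are bounded and increase with~$a$. So there are a constant $A_1\ge3A$, a slowly growing~$A_2$, a constant $p'\ge p+\delta$, and a subset of $\mathcal T$ of measure $c(\delta)$ on which
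\begin{equation}\label{eq:cluster}
p'\le m(A_1,t)\le m(A_2,t)\le p'+\delta/10,\qquad m(A_2,t)-m(\sqrt{A_2},t)=o(1).
\end{equation}
On this subset, $f=w_{p'}$ satisfies $w\le f\le A_1w$. Fix a large constant~$N$. Half of the subset satisfies the conclusion of Lemma~\ref{lem:return} for~$f$. By Vitali's covering lemma, we can choose such times $t$ whose intervals $[t-5Nf(t),t+5Nf(t)]$ are disjoint and have total length $\Omega(1)$.

For each chosen~$t$, take $\rho$ uniformly in $[\frac34,1]$ and let $\cS_t$ consist of the molecules with
\[s_Y\le\rho f(t),\qquad|\tau(z_Y)-t|\le4\rho Nf(t),\qquad d(z_Y,z(t))\le\rho A_2w(t)/2.\]
By~\eqref{eq:junctions}, some outcome has $\sum_tf(t)\cdot\#\{\text{ends of }\cS_t\}=O(W)$. Since $A_2$ grows slowly, each $\cS_t$ has a net of mesh $o(f(t))$ with a spanning tree of length $o(F)f(t)$. These trees can be joined at total cost $o(F)$, because $d(z(t),z(t'))\le2|t-t'|+w(t)+w(t')$. So the sets $\cS_t$ and the remaining molecules form a cheap partition.

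Let $\cB_t$ be the set of trails within $\sqrt{A_2}\,w(t)$ of $z(t)$ at time~$t$. By~\eqref{eq:cluster}, only $o(F)$ other trails meet~$\cS_t$. A molecule of size $s$ occupies each of its trails for time at least $s/(2\Lambda)$. So by Step~1 and the slow growth of~$A_2$, for almost all chosen~$t$ (weighted by $f(t)$), all but $o(F)$ trails of $\cB_t$ use only molecules of size $o(f(t))$ during the time span of~$\cS_t$.

By Lemma~\ref{lem:parts}(a), we can select such a $t$ for which $\cS_t$ is extremal. Delete the $o(F)$ exceptional trails and rescale time to $[0,1]$. Lemma~\ref{lem:seed} applies to the result. All its trails are alive within $2Nf(t)$ of~$t$.

\emph{Step 4: the contradiction.}

Let $t'<t<t''$ come from Lemma~\ref{lem:return}. At each of $t'$ and~$t''$, a ball of radius $2f(t)\le2A_1w(t)$ contains $p'F$ trails. As $p'>\frac12$, all of these belong to~$\cB_t$. At time~$t$, the ball $B(z(t),A_1w(t))$ contains $p'F$ trails. Use the nearest grid times, and the cells of these trails. Measure probabilities of the chain in units where one trail has mass~$1/F$. By~\eqref{eq:cluster}, the event that the chain visits all three sets has mass at least $p+\delta/2$.

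Cover the middle ball by $C(A_1)$ sets of diameter $w(t)/10$. One of them, $S_+$, carries mass $c(A_1)$ of this event. The cells within $w(t)/4$ of $S_+$ lie in a ball of radius less than $w(t)$, so they have mass less than~$p$. Hence the set $S_-$ of the other cells carries mass at least $\delta/2$ of the event.

Choose $g$ positive and constant on $S_+$, negative and constant on~$S_-$, with $\E\Xi=0$ and $\max|g|=1$. Then $\E|\Xi|\ge c(\delta,A_1)$. Apply Lemma~\ref{lem:seed} with a single group at each end. It gives
\[\tfrac14w(t)\cdot\tfrac12\sqrt Nw(t)\cdot c(\delta,A_1)\le C\,A_1^2\,w(t)^2.\]
This is false for large~$N$.\qed
\end{proof}

\subsection{Hubs allow only one direction}

We now take the class of all $\Lambda$-systems and a normalized extremal sequence. The limit $N(\alpha)=\lim\|\partial_\alpha1\|/W$ is a seminorm on~$\R^K$.

\begin{lemma}\label{lem:rank}
The kernel of $N$ has codimension at most one.
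\end{lemma}
\begin{proof}
Otherwise $N$ is a norm on some plane. Let $\alpha$ be an extreme point of its unit disc, and let $\omega$ be another vector spanning the plane with~$\alpha$. The convex function $\phi(x)=N(\alpha+x\omega)$ is not affine on any neighbourhood of~$0$. For small $x>0$, pick points $-x<x_-<0<x_+<x$ where $\phi$ is differentiable. Let $\ell_\pm$ be the gradients of $N$, within the plane, at $\alpha_\pm=\alpha+x_\pm\omega$. By convexity,
\[g:=\ell_+(\omega)-\ell_-(\omega)>0\qquad\text{and}\qquad\ell_\pm(\alpha)\ge1-\delta,\quad\text{where }\delta=xg.\]
The constants below may depend on $\alpha$ and~$\omega$, but not on~$x$.

Let $u_\pm$ be $1$-Lipschitz functions with $\langle u_\pm,\partial_{\alpha_\pm}1\rangle=\|\partial_{\alpha_\pm}1\|$. For every $O(1)$-Lipschitz function $f$ of $z_Y$ with values in $[0,1]$, and every $\alpha'$ in the plane, we claim that
\begin{equation}\label{eq:drift}
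\|\partial_{\alpha'}f\|\le N(\alpha')\mu(f)+o(W),\qquad\langle u_\pm,\partial_{\alpha'}f\rangle=\ell_\pm(\alpha')\mu(f)+o(W).
\end{equation}
Rounding $f$ by random thresholds reduces this to indicators of the parts $\cS$ of a cheap partition into boundedly many parts. The first claim is then Lemma~\ref{lem:parts}(a). If $\mu(\cS)=\Omega(W)$, the limit of $\alpha'\mapsto\langle u_\pm,\partial_{\alpha'}1_\cS\rangle/\mu(\cS)$ is a linear function bounded by~$N$. It equals $N$ at $\alpha_\pm$, since equality holds for the sum over all parts. So it is~$\ell_\pm$.

Fix a small $T>0$. By averaging over a $T$-net, there is a point $z$ with the following properties. The length $m$ of the molecules located in $B(z,T)$ is $\Omega(W)$. The ball $B(z,5T)$ holds length at most $Cm$ and at most $Cm$ ends. Here $C$ does not depend on~$T$. Let $f$ be $1/T$-Lipschitz, equal to $1$ on $B(z,T)$ and to $0$ outside $B(z,2T)$. Put $b=\partial_\alpha f$. A junction contributes at most $C(s_Y+s_{Y'})/T$ to $\|b\|_1$, and an end contributes at most~$C$. So $\|b\|_1\le Cm/T$.

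Consider an optimal transport plan for~$b$. By~\eqref{eq:drift} its cost is at least $m/2$, and the total deficit $d(p,q)-(u_\pm(q)-u_\pm(p))$ of its pairs is at most $C\delta m$. Hence it sends mass at least $cm/T$ along \emph{good} pairs, which have $d(p,q)>cT$ and both deficits at most $C\delta T$.

Put $v=u_+-u_-$. For two good pairs in one class of Lemma~\ref{lem:hub},
\begin{align*}
d(p,q)+d(p',q')&\ge u_+(q')-u_+(p)+u_-(q)-u_-(p')\\
&\ge d(p,q)+d(p',q')-C\delta T+v(p')-v(p).
\end{align*}
So the values of $v$ at the sources of good pairs lie in $C$ intervals of length $C\delta T$.

We show that such an interval $I$ holds little mass. Let $G\colon\R\to[0,3|I|]$ be smooth, with $0\le G'\le1$ and $G'=1$ on a neighbourhood of~$I$. Let $\tilde f$ be $1/T$-Lipschitz, equal to $1$ on $B(z,3T)$ and to $0$ outside $B(z,4T)$. Only ends contribute to $\partial_\omega1$, so $|\langle\tilde fG(v),\partial_\omega1\rangle|\le C|I|m$. Expanding the same expression along the arcs, which have length $o(1)$, gives
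\[\langle v,\partial_\omega(\tilde fG'(v))\rangle+O(|I|m/T)+o(W).\]
By~\eqref{eq:drift}, the first term is $g\,\mu(\tilde fG'(v))+o(W)$. Therefore $\mu(\tilde fG'(v))\le C|I|m/(gT)=Cxm$.

The sources of $b$ with $v\in I$ come from junctions of these molecules and from ends. So all sources of good pairs have total mass at most $Cxm/T+Cm$. For small $x$ and $T$ this is less than $cm/T$, a contradiction.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:balance}]
By Lemma~\ref{lem:rank}, we can number the colours so that $N(e_c-q_ce_1)=0$ for some constants~$q_c$. We shall replace colour $1$ by a monotone system.

Let $\eta\to0$ slowly. Apply Lemma~\ref{lem:sample} to the open trails, with $\Gamma_0$ a net whose mesh tends to zero slowly. For some outcome, $\Gamma$ satisfies the hypothesis of Lemma~\ref{lem:light}, and the molecules with a bad location have total length $o(W)$. Take clean blocks, with $\theta\to0$ so slowly that $2C(\theta)\le1/\eta$ and $\theta\ge\eta$. A block lies in $R(z_Y)$ for each of its molecules~$Y$. So after discarding length $o(W)$, every block is met by at most $A$ open trails.

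Let $b_c$ denote the boundary of colour $c$ in a block. By Lemma~\ref{lem:parts}(a), summing over blocks,
\begin{equation}\label{eq:sum}
\textstyle\sum\|b_c-q_cb_1\|=o(W),\qquad\sum\|b_1\|=\|\partial_11\|+o(W).
\end{equation}

We next bound $\|b_1\|$. The blocks and the discarded molecules cut each trail $\gamma$ into runs. The \emph{chord} of a run is the distance between its ends. Let $e_\gamma$ be the sum of these chords minus the chord of $\gamma$ itself, which is zero if $\gamma$ is closed. The chord sum is a statistic, so $\sum_\gamma e_\gamma=o(W)$.

For an open trail let $u$ be the distance from its start. The chords exceed the increments of $u$ by $e_\gamma$ in total. So $u$ moves backwards by at most $e_\gamma$, and the intervals that it covers in forward runs overlap in total length at most~$e_\gamma$. Within one block, $u$ varies by at most $C(\theta)r$. Thus the chords of $\gamma$ in each block sum to at most $C(\theta)r$, up to errors that total $2e_\gamma$. It follows that
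\[\textstyle\sum\big(\|b_1\|-A\,C(\theta)r\big)_+=o(W).\]

Let $b'$ be $b_1$ with its ends moved to the portals. If $\|b'\|>2AC(\theta)r$, replace $b'$ by zero. Then $\sum\|b_1-b'\|=o(W)$. For each block, make the unit arcs of an optimal integral transport for $b'$ into a molecule. This is a molecule of a $\Lambda'$-system, where $\Lambda'$ depends only on~$\eta$. Add, as single-arc molecules, an optimal integral transport for $\partial_11-\sum b'$. It has length $o(W)$.

The new flow has boundary $\partial_11$ and, by~\eqref{eq:sum}, length at most $\|\partial_11\|+o(W)$. Let $u$ be a $1$-Lipschitz function with $\langle u,\partial_11\rangle=\|\partial_11\|$, shifted to have values in $[0,1]$. The total deficit of $u$ on the new arcs is $o(W)$. Decompose the flow into $O(W)$ open trails and some cycles. Delete those whose deficit exceeds half their length. This removes all cycles and only $o(W)$ length, and the remaining trails have length at most~$2$.

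Parametrize each trail by arc length, and extend $u$ linearly along its arcs. Let $G$ be the set of parameters at which the maximal function of $1-u'$ is at most~$\frac12$. By the Hardy--Littlewood inequality, the complements of these sets have total measure $o(W)$. On $G$, the function $u$ has difference quotients in $[\frac12,1]$. Extend it from $G$ to a bounded function $\tau$ on the whole trail with the same property. Lift the trail to $X\times\R$, with the maximum metric, using $\tau$ as the second coordinate.

At the endpoints of an arc that meets~$G$, the difference $|\tau-u|$ is at most twice the length of the arc. Keep such arcs in their molecules, and make all others single-arc molecules. We obtain a monotone $5\Lambda'$-system with bounded diameter and $O(W)$ ends. Its price is $o(W)$, at a rate that does not depend on~$\eta$. Since $\eta\to0$ slowly, Proposition~\ref{prop:mono} gives signs of discrepancy $o(W)$ for it.

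Give all original molecules of each block the sign of its new molecule, and choose the remaining signs arbitrarily. Then $\|\partial_1(\chi-\lambda)\|=o(W)$. By~\eqref{eq:sum} the same holds for all colours. This contradicts $\beta(\lambda)>0$.\qed
\end{proof}

\subsection{Averaging two routings}

\begin{proof}[of Theorem~\ref{thm:half}]
Shortcut all walks to $Y\cup P$. Let $\theta$ be a small constant times $\eta/K$. Apply Lemma~\ref{lem:sample} to the walks of $f$ and~$f'$, with $\Gamma_0=P$ and sampling probability $\theta/C(\theta)$. Cut the walks as described after Lemma~\ref{lem:blocks}. If a block is met by more than $A$ walks, all its points are bad, and we call it bad too. So there is an outcome in which
\begin{itemize}
\item the pieces and links have total length at most $(1+O(\theta))m$,
\item the pieces in bad blocks have total length $O(\theta)m$, and
\item $\mst(\Gamma)\le qs+O(\theta)m$.
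\end{itemize}
We put into $f''$ a doubled spanning tree of $\Gamma$ in every colour, and every piece of a bad block traversed there and back. In the cut walks, we then replace each of these pieces by a link.

Next we reorient each cut walk. In every block, pair up as many of its pieces as possible that join the same two portals, and orient the two pieces of a pair oppositely. Set these pairs aside, together with the pieces that start and end at the same portal. Parities are unchanged. So the remaining pieces and links can be oriented to form a trail with the original ends, together with closed trails. Each block now has at most $AC(\theta)$ remaining pieces.

Replace each remaining piece by the arc between its ends, and reverse all arcs that come from~$f'$. Let the arcs of each block form a molecule, and let each link be a molecule by itself. This is a $\Lambda$-system with $\Lambda=\Lambda(\theta)$, length at most~$2m$, and price at most~$qs$. Theorem~\ref{thm:balance} gives signs with discrepancy at most $2\theta m+C(\theta,K)qs$ for $\lambda=0$. Give arbitrary signs to blocks without arcs, and flip all signs with probability~$\frac12$.

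In a block with sign $+1$, keep all pieces of~$f$, including those set aside, and its colours for the customers. In a block with sign $-1$, do the same with~$f'$. Keep a link of $f$ if its sign is~$+1$, and a link of $f'$ if its sign is~$-1$. Customers in $\Gamma$ or in bad blocks follow $f$ or $f'$ according to a fair coin. This proves~(c), and each remaining piece or link is kept with probability~$\frac12$.

In colour~$c$, the kept arcs have the average boundary plus $\frac12\partial_c\chi$. Add an optimal integral transport that changes this to a fixed rounding of the average with sum zero. Its cost is at most $\frac12\|\partial_c\chi\|+qs$. Every customer is connected to $P$ in its colour, so the arcs decompose into a routing. Its expected length is at most $(\frac12+O(K\theta))m+C(\theta,K)qs$. This is at most $(\frac12+\eta)m$ when $M$ is large.\qed
\end{proof}

\section{Approximation scheme}\label{sec:scheme}

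Let $\eps$ be small. We aim for the ratio $1+O(\eps)$.

\subsection{From capacities to colours}\label{sec:colours}

Customers at the depot can be ignored. Cut the range of $\ln d(o,v)$ into randomly shifted intervals of length $1/\eps$, which groups the customers into rings. Consider consecutive customers $u,v$ of an optimal tour with $d(o,u)\le d(o,v)$. They lie in different rings with probability at most $\eps\,d(u,v)/d(o,u)$. Returning to the depot between them costs at most $2d(o,u)$. So solving the rings separately loses a factor of $1+2\eps$ in expectation.

We may thus assume that all customers have $1\le d(o,v)\le\Phi=e^{1/\eps}$. Then every nonempty tour has length at least~$2$, and $\OPT\ge2n/k$. Move the customers to an $(\eps/n)$-net of their locations, which changes any cost by at most~$2\eps$. Let $X$ consist of this net and the depot. Its aspect ratio is polynomial, and $\mst(X)\le\OPT$.

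By returning to the depot after every stretch of length $\Phi/\eps$, we may assume that all tours have length $O(\Phi/\eps)$. Divide the customers of a tour greedily into consecutive stretches, each within $\eps$ of its first customer. There are at most $J=O(\Phi/\eps^2)$ stretches. Fix an $(\eps/J)$-net of the customer locations. Before stretch~$i$, let the tour visit the net point $y_i$ nearest to its first customer. This adds at most $2\eps$ per tour. The sequence $\sigma=(o,y_1,\dots,y_j,o)$ is the \emph{type} of the tour. Thus a tour of type $\sigma$ visits these points in order, and between $y_i$ and the next point it serves only customers within $2\eps$ of~$y_i$. The number of types is constant.

\begin{lemma}\label{lem:exchange}
Suppose that $N$ tours of one type serve at most $kN$ customers in total. At extra cost $8\eps N$, they can be turned in polynomial time into $N$ tours with at most $k$ customers each.
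\end{lemma}
\begin{proof}
If some tour $Q$ has more than $k$ customers, some tour $Q'$ has fewer. Cut both tours after stops belonging to the same stretch, counting $y_i$ as part of stretch~$i$, and exchange their tails. This preserves the type and costs at most~$8\eps$. Move the two cuts from the start of the tours to their end, one customer at a time, crossing each $y_i$ simultaneously. The load of the tour that begins like $Q$ changes in unit steps from the load of $Q'$ to that of~$Q$. So at some moment it is exactly~$k$. Make this exchange, set that tour aside, and repeat.\qed
\end{proof}

We enumerate the number $N_\sigma\le n$ of tours of each type. For each type with $N_\sigma>0$, every leg between two consecutive points of $\sigma$ is a \emph{colour}~$c$. It has a source~$s_c$, a sink~$t_c$, and the demand vector $\Delta_c=N_\sigma(1_{t_c}-1_{s_c})$. It is \emph{admissible} for the customers within $2\eps$ of~$s_c$. There are at most $K=K(\eps)$ colours.

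A \emph{coloured solution} assigns an admissible colour to every customer. For each colour it has a directed multigraph with boundary $\Delta_c$, in which all customers of that colour are connected to~$s_c$. It is \emph{feasible} if the colours of each type $\sigma$ receive at most $kN_\sigma$ customers in total. For the right numbers $N_\sigma$, which we assume in the analysis, there is a feasible coloured solution of cost $(1+O(\eps))\OPT$, and $\sum_\sigma N_\sigma\le\OPT$. Conversely, Euler's theorem turns a coloured solution into $N_\sigma$ tours of each type. If it is feasible, Lemma~\ref{lem:exchange} makes these tours respect the capacity at extra cost $O(\eps)\OPT$.

\subsection{Regions and their tables}

\begin{lemma}\label{lem:contract}
For $\delta>0$ one can compute in polynomial time a $(1+O(\eps))$-spanner $H$ of $X$ and a partition $\mathcal Z$ of $X$ into \emph{groups} with $\sum_{Z\in\mathcal Z}\mst(Z)\le\delta\mst(X)$, such that contracting the groups in $H$ gives a graph $H/\mathcal Z$ of treewidth $C(\eps,\delta)$.
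\end{lemma}
\begin{proof}
The farthest-first ordering of $X$ gives radii $\rho(p)$ such that, for every~$r$, the points with $\rho(p)\ge r$ form an $r$-net. Call an edge \emph{regular} if both endpoints have radius at least $\eps/2$ times its length. Any edge $uv$ can be replaced by a regular walk that is longer by a factor $1+O(\eps)$. To do so, move its endpoints to the net at scale $\eps d(u,v)$, and recurse on the two connecting edges. So (F3) gives a regular spanner $H$ of length $C(\eps)\mst(X)$.

Let $L$ be a large constant and $H_0=H$. Suppose that some ball $B(z,r)$, with $r$ a power of two, spans edges of $H_j$ of total length more than~$Lr$. Choose such a ball with $r$ minimal. By minimality, the edges of length at most $r/4$ inside $B(z,3r)$ have total length at most $CLr$. By regularity, only $C(\eps)$ points of that ball have longer edges. By averaging, there is thus a radius in $[r,2r]$ whose ball has a set $X_j$ of at most $CL$ points with edges leaving it.

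Let $G_j$ be the subgraph spanned by this ball. By (F2), $X_j$ is contained in a connected regular graph $T_j$ of length at most $CL^{1-c}r\le Lr/2$. Obtain $H_{j+1}$ by deleting the edges of $G_j$ and adding those of~$T_j$. Each round lowers the total length by at least $Lr/2$. So the process takes polynomially many rounds, and the total length of the $T_j$ is at most $CL^{-c}$ times that of~$H$.

In each $G_j$ and in the final graph, every ball of radius $r'$ spans length at most $CLr'$. Such a regular graph has bounded treewidth. Indeed, given a large vertex set~$S$, take a smallest ball containing $|S|/C$ of its points. By doubling, the ball of twice the radius contains at most $|S|/2$ of them. The averaging above gives a separator of size $CL$ between the two radii. Since every large $S$ has such a balanced separator, the treewidth is $O(L)$~\cite{RS}.

We construct the partition backwards, starting from singletons. Given the partition for $H_{j+1}$, merge all groups that meet~$T_j$. Then make each point of $V(G_j)\setminus X_j$ a singleton. The resulting contraction of $H_j$ consists of a minor of the contraction of $H_{j+1}$ and of $G_j/X_j$, glued at one vertex. So the treewidth stays $O(L)$. Each group is contained in a connected union of graphs~$T_j$, and no $T_j$ is used for two groups. Hence $\sum_Z\mst(Z)$ is at most twice the total length of the~$T_j$.\qed
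\end{proof}

On graphs of bounded treewidth, the standard dynamic program finds a cheapest coloured solution with prescribed, polynomially bounded boundaries and prescribed loads. For each colour, a state records the net degrees of the vertices in the bag, how they are connected, and the number of customers assigned so far. For constant $K$ there are polynomially many states. A walk in $H/\mathcal Z$ can be \emph{lifted} to a walk in $X$ that visits all points of its groups, by using each edge of their spanning trees once or twice. This costs at most $2\mst(Z)$ for each distinct group $Z$ that it visits.

This already settles the case in which $\OPT$ is at most any given constant. Then a coloured solution has a constant number of walks. So we solve the problem on $H/\mathcal Z$ for sufficiently small $\delta$ and lift the result. We run this algorithm in addition to the following one and return the better solution. We may therefore assume that $\OPT$ exceeds any constant we need.

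Let $\eps'$ and $\delta$ be small constants, fixed later. We build a \emph{backbone} $\Gamma\subseteq X$, which is a union of groups. Start with the groups containing the depot, the sources and the sinks. Next consider the balls holding more than $\eps'n$ customers, in order of increasing radius. Greedily select disjoint ones and add the groups of their centres. At most $1/\eps'$ balls are selected. Afterwards every ball $B(x,d(x,\Gamma)/3)$ with $x\notin\Gamma$ holds at most $\eps'n$ customers.

Now consider the complete graph on $\Gamma$ and the remaining groups, where an edge has the distance between the two sets as its length. Give each group $Z$ the prize $\mst(Z)$. Round the prizes up to multiples of the least distance, and run Garg's $2$-approximation for the rooted $k$-MST problem~\cite{Garg} for every quota. If some tree rooted at $\Gamma$ has prize more than $\eps$ times its length, this finds one with positive prize at least $\eps/4$ times its length. Add its groups to $\Gamma$ and repeat. In the end,
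\begin{equation}\label{eq:backbone}
\mst(\Gamma)\le C(\eps,\eps')+O(\delta/\eps)\OPT.
\end{equation}
Moreover, a walk that starts in $\Gamma$ and continues through groups outside $\Gamma$ collects prize at most $\eps$ times its length.

Apply Lemma~\ref{lem:blocks} with $\theta=\eps$ to the points outside~$\Gamma$. We call the blocks \emph{regions}. A region $Y$ has a scale~$r_Y$, portals~$P_Y$, and at most $C(\eps)\eps'n$ customers. Put $m_Y=\mst(Y\cup P_Y)$. All routings of a region are required to use admissible colours. Each has length at least $r_Y$ and at least $m_Y-C(\eps)r_Y$, and hence at least $m_Y/C(\eps)$.

\begin{lemma}\label{lem:table}
For each region, each polynomially bounded boundary and each vector of colour loads, one can compute in polynomial time a routing with these data, if there is one, whose length is within a factor $1+O(\eps)$ of the shortest.
\end{lemma}
\begin{proof}
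Take the subgraph of $H/\mathcal Z$ on the groups outside~$\Gamma$. Add the portals, and join them to each other and to all groups by edges with the true distances as lengths. This graph has bounded treewidth. Solve the problem on it exactly, split the walks at the portals, and lift them. By the last property of~$\Gamma$, lifting costs a factor of at most $1+2\eps$.

Conversely, take any routing and replace each edge between two points $u,v\in Y$ by a shortest path in~$H$. If this path meets $\Gamma$ in a point~$g$, go instead through the two portals that Lemma~\ref{lem:blocks}(c) gives for $(u,g)$ and $(v,g)$. This is a solution in the new graph, and it is longer by a factor of at most $1+O(\eps)$.\qed
\end{proof}

The routings computed in this lemma form the \emph{table} of the region. An entry is \emph{short} if its length is at most $(4K/\eps)m_Y$.

\subsection{The linear program}

\begin{proof}[of Theorem~\ref{thm:main}]
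For every region, the linear program chooses a probability distribution on the short entries of its table. Let $\bar L_Y$ be the mean length and $\bar b_{Y,c}$ the mean boundaries. For every customer in $\Gamma$, it chooses a distribution on the admissible colours. It requires that the expected load of each type $\sigma$ is at most $kN_\sigma$, and it minimizes
\[\textstyle\mathrm{LP}=\sum_Y\bar L_Y+\sum_c\big\|\Delta_c-\sum_Y\bar b_{Y,c}\big\|.\]
The norms are expressed by flow variables, so the program has polynomial size.

\emph{The value of the program.} Cut the walks of the feasible coloured solution from Section~\ref{sec:colours}. The pieces give a routing of each region, and the links pay for the norms. If the routing of $Y$ is longer than $(2K/\eps)m_Y$, replace its pieces by links. Then serve $Y$ by a doubled spanning tree of $Y\cup P_Y$ in every colour, which costs an additional $\eps$-fraction. By Lemma~\ref{lem:table}, all these routings are matched by short entries. Thus $\E[\mathrm{LP}]\le(1+O(\eps))\OPT$.

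\emph{Dense regions.} Call $Y$ \emph{dense} if $m_Y\ge Mr_Y$, for a large constant $M=M(\eps)$. We claim that a dense region has a distribution on its whole table with the same mean loads as in the linear program and with
\begin{equation}\label{eq:convex}
\textstyle\E\big[\text{length}+\sum_c\|b_{Y,c}-\bar b_{Y,c}\|\big]\le(1+O(\eps))\bar L_Y.
\end{equation}
Draw $2^j$ independent routings from the distribution of the linear program. Their boundaries have $C(\eps)$ coordinates, each at most $C(\eps)m_Y/r_Y$ in absolute value. So their average boundary has expected distance at most $C(\eps)2^{-j/2}m_Y$ from the mean. This is at most $\eps\bar L_Y$ for a constant $j=j(\eps)$.

Combine the routings along a binary tree, using Theorem~\ref{thm:half} with $\eta=\eps/j$. The theorem applies when $M$ is large, since every routing of $Y$ has length at least $m_Y/C(\eps)$. The expected length grows by a factor of at most $(1+2\eta)^j=1+O(\eps)$, and the mean loads are preserved. The roundings move the boundary by at most $C(\eps)jr_Y\le\eps\bar L_Y$. Passing to table entries proves the claim. We find such a distribution by a second linear program, which minimizes the left-hand side of~\eqref{eq:convex}.

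\emph{Rounding.} Independently, draw a routing for each dense region from its new distribution, a routing for each other region from its original distribution, and a colour for each customer in~$\Gamma$. For each colour, add an optimal integral transport for $\Delta_c-\sum_Yb_{Y,c}$ and a doubled spanning tree of~$\Gamma$. This is a coloured solution.

In a region that is not dense, $b_{Y,c}-\bar b_{Y,c}$ has mean zero and $\ell_1$-norm at most $C(\eps)M$. Also $\sum_Yr_Y\le\mathrm{LP}$. By~\eqref{eq:convex} and Lemma~\ref{lem:cancel}, the expected cost is at most
\[(1+O(\eps))\,\mathrm{LP}+C(\eps)M\sqrt{\mst(\Gamma)\cdot\mathrm{LP}}+2K\mst(\Gamma).\]

The load of a type has variance at most $C(\eps)\eps'n^2+n$. If it exceeds $kN_\sigma$ by~$x$, add $\lceil x/k\rceil$ empty tours of this type, each of length $C(\eps)$. The expected cost of these tours is at most
\[C(\eps)\big(\sqrt{\eps'}\,n/k+\sqrt n/k+1\big).\]
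We have $n/k\le\OPT$ and $\sqrt n/k\le\sqrt{\OPT}$. So this cost is at most $\eps\OPT$ if $\eps'$ is small and $\OPT$ is large. Having fixed $M$ and~$\eps'$, choose $\delta$ small and the threshold for $\OPT$ large. By~\eqref{eq:backbone}, the terms involving $\mst(\Gamma)$ are then also $O(\eps)\OPT$.

Finally, apply Lemma~\ref{lem:exchange} to each type. The result respects the capacity and has expected cost $(1+O(\eps))\OPT$. We return the best solution found over all choices of the~$N_\sigma$. Every step takes polynomial time for fixed $\eps$, $h$ and~$D$.\qed
\end{proof}

\section{Conclusions}

CVRP admits a PTAS for every capacity when the highway dimension and the doubling dimension are both bounded. Earlier schemes for small highway dimension use the hubs as portals. Here they serve a different purpose. They show that heavy traffic has only one direction at a typical place, which makes its cost nearly convex and allows a linear program to coordinate the regions.

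Two questions remain. The first is whether the assumption on the doubling dimension can be removed, so as to cover hub-and-spoke networks. Both the bounded number of tour types and our decompositions rely on it. The second is to find an explicit bound on $M$ in Theorem~\ref{thm:half}, which would give an explicit running time.

\begin{thebibliography}{99}
\bibitem{ADFGW} I. Abraham, D. Delling, A. Fiat, A. V. Goldberg, R. F. Werneck. Highway dimension and provably efficient shortest path algorithms. J. ACM, 2016.
\bibitem{AFGW} I. Abraham, A. Fiat, A. V. Goldberg, R. F. Werneck. Highway dimension, shortest paths, and provably efficient algorithms. SODA 2010.
\bibitem{ACL} A. Adamaszek, A. Czumaj, A. Lingas. PTAS for $k$-tour cover problem on the plane for moderately large values of $k$. Int. J. Found. Comput. Sci., 2010.
\bibitem{BG} Y. Bartal, L.-A. Gottlieb. Near-linear time approximation schemes for Steiner tree and forest in low-dimensional spaces. STOC 2021.
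\bibitem{BGK} Y. Bartal, L.-A. Gottlieb, R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. SIAM J. Comput., 2016.
\bibitem{Bate} D. Bate. Structure of measures in Lipschitz differentiability spaces. J. Amer. Math. Soc., 2015.
\bibitem{BHM} M. Bateni, M. Hajiaghayi, D. Marx. Approximation schemes for Steiner forest on planar graphs and graphs of bounded treewidth. J. ACM, 2011.
\bibitem{BKS} A. Becker, P. N. Klein, D. Saulpic. Polynomial-time approximation schemes for $k$-center, $k$-median, and capacitated vehicle routing in bounded highway dimension. ESA 2018.
\bibitem{BLW} G. Borradaile, H. Le, C. Wulff-Nilsen. Greedy spanners are optimal in doubling metrics. SODA 2019.
\bibitem{CFKL} V. Cohen-Addad, A. Filtser, P. N. Klein, H. Le. On light spanners, low-treewidth embeddings and efficient traversing in minor-free graphs. FOCS 2020.
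\bibitem{DR} G. B. Dantzig, J. H. Ramser. The truck dispatching problem. Management Science, 1959.
\bibitem{DM} A. Das, C. Mathieu. A quasipolynomial time approximation scheme for Euclidean capacitated vehicle routing. Algorithmica, 2015.
\bibitem{DFKK} Y. Disser, A. E. Feldmann, M. Klimm, J. K\"onemann. Travelling on graphs with small highway dimension. Algorithmica, 2021. arXiv:1902.07040.
\bibitem{FF} A. E. Feldmann, A. Filtser. Highway dimension: a metric view. TheoretiCS, 2026. arXiv:2412.20490.
\bibitem{FFKP} A. E. Feldmann, W. S. Fung, J. K\"onemann, I. Post. A $(1+\eps)$-embedding of low highway dimension graphs into bounded treewidth graphs. SIAM J. Comput., 2018.
\bibitem{FGMRS} Z. Friggstad, F. Grandoni, R. Mousavi, K. Ren, M. R. Salavatipour. A PTAS for Euclidean capacitated vehicle routing. arXiv:2611.19018, 2026.
\bibitem{Garg} N. Garg. Saving an epsilon: a 2-approximation for the $k$-MST problem in graphs. STOC 2005.
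\bibitem{Got} L.-A. Gottlieb. A light metric spanner. FOCS 2015.
\bibitem{GKL} A. Gupta, R. Krauthgamer, J. R. Lee. Bounded geometries, fractals, and low-distortion embeddings. FOCS 2003.
\bibitem{HR} M. Haimovich, A. H. G. Rinnooy Kan. Bounds and heuristics for capacitated routing problems. Math. Oper. Res., 1985.
\bibitem{JS} A. Jayaprakash, M. R. Salavatipour. Approximation schemes for capacitated vehicle routing on graphs of bounded treewidth, bounded doubling, or highway dimension. ACM Trans. Algorithms, 2023.
\bibitem{MZ} C. Mathieu, H. Zhou. A PTAS for capacitated vehicle routing on trees. ACM Trans. Algorithms, 2023.
\bibitem{Mul} S. M\"uller. Variational models for microstructure and phase transitions. Lecture Notes in Mathematics 1713, 1999.
\bibitem{RS} N. Robertson, P. D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. J. Algorithms, 1986.
\bibitem{Sch} A. Schioppa. Derivations and Alberti representations. Adv. Math., 2016.
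\bibitem{Sit} R. Sitters. An $n^{O(\log\log n)}$ time approximation scheme for capacitated VRP in the Euclidean plane. arXiv:2507.15549, 2025.
\bibitem{Tal} K. Talwar. Bypassing the embedding: algorithms for low dimensional metrics. STOC 2004.
\end{thebibliography}

\end{document}
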